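# Endomorphisms of abelian varieties with doubly transitive Galois action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Zarhin's criteria for the endomorphism algebra of an abelian variety to be simple or central simple, and we prove a criterion that does not require the centralizer of the mod $\ell$ Galois image to be a field. We then determine exactly which doubly transitive groups, acting on 2-torsion as they do for hyperelliptic Jacobians, force the endomorphism ring to be $\mathbb Z$.

## 1. Introduction

Let $X$ be an abelian variety of dimension $g>0$ over a field $K$, and let $\ell\ne\operatorname{char}K$ be a prime. Endomorphisms and isogenies are taken over $\bar K$. Put $D=\operatorname{End}(X)\otimes\mathbb Q$ and $M=X[\ell]$. Let $G$ be a subgroup of the Galois image in $\mathrm{GL}(M)$, let $\varphi$ be the Brauer character of $G$ on $M$, and put $c=\dim\operatorname{End}_G(M)$.

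### Known results

Zarhin [Z1, Theorems 1.5 and 1.6] proved the following criteria, stated in this form in his survey [Z2, §2].

* If $\operatorname{End}_G(M)$ is a field and $G$ has no proper subgroup of index dividing $g$, then $D$ is simple.
* If moreover $c=1$ and $G$ has no subgroup of index 2, then $D$ has center $\mathbb Q$.

The main application is to the Jacobian $J$ of $y^2=f(x)$, where $f$ is separable of degree $n\ge5$ and $\operatorname{Gal}(f)$ is doubly transitive. The best results I know are these.

* In characteristic 0, Zarhin proved $\operatorname{End}(J)=\mathbb Z$ for $A_n$, for the Mathieu groups $M_n$, and for $\mathrm{PSL}_2(11)$ in degree 11. He also proved it for $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$, $\mathrm{PSU}_3(q)$ with $q$ even, and for $\mathrm{PSL}_m(q)$ with $m\ge3$ and $(m,q)\ne(4,2),(3,4)$. See [Z1, Z3].
* In odd characteristic he treated the same groups apart from the family $\mathrm{PSL}_m(q)$, in which he settled $\mathrm{PSL}_3(2)$. There are supersingular exceptions for $n\le 6$, only in characteristic 3. See [Z1, Z4, Z5].
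* For $A_7$ in degree 15, either $\operatorname{End}(J)=\mathbb Z$ or $J$ is isogenous to a product of elliptic curves [Z1, Theorem 3.9].
* For $\mathrm{PSL}_2(q)$ in degree $q+1$, with $q\equiv\pm3\pmod 8$ and characteristic 0, Elkin and Zarhin [EZ] proved an alternative. Either $\operatorname{End}^0(J)$ is a field of degree at most 2, or $q\equiv3\pmod 8$ and $J$ is isogenous to a power of a CM elliptic curve. They excluded the second case over certain base fields.

### Two general criteria

Call a maximal subgroup $H<G$ *inducing* if $\varphi$ is induced from a Brauer character of $H$. Call a cyclic subgroup $A\le G$ *special* if its order is prime to $2\ell$ and $\varphi=-1$ on $A\setminus\{1\}$.

**Theorem A.** *Suppose that no maximal subgroup of $G$ of index dividing $g$ is inducing.*

1. *If $\operatorname{End}_G(M)$ is a field, then $D$ is simple.*
2. *Suppose that $c=1$ and that no subgroup of index 2 is inducing. Then $D$ is central simple over $\mathbb Q$, of dimension $d^2$, where $2g=dw$ for an integer $w$. Every prime factor of $d$ divides $\ell|G|$. For every special $A$ we have $d\equiv-w\equiv\pm1\pmod{|A|}$. In particular, if $|A|^2>2g+1$, then $d=1$ or $d=2g$.*
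3. *In case (2), suppose that $\ell=2$, that $d=2g$, and that $M$ has a $G$-invariant symplectic form $\langle\,,\rangle$. Call an involution $\sigma$ odd if $\langle x,\sigma x\rangle\neq0$ for some $x$. Then $\dim M^\sigma=g$ for every odd involution $\sigma\in[G,G]$. If all involutions of $[G,G]$ are odd, its Sylow 2-subgroups are cyclic or dihedral.*

Thus Zarhin's subgroups of small index matter only when they induce $\varphi$. The case $d=2g$ is the supersingular case, and part (3) is an obstruction to it.

For a nonabelian simple group, let $\mu_0$ and $\mu_\ell$ be the least degrees of nontrivial projective representations in characteristics 0 and $\ell$. For an isotypic component $Y$ of $X$, let $e$ be the degree of the center of $\operatorname{End}^0(Y)$, and write $\dim_{\mathbb Q}\operatorname{End}^0(Y)=ed^2$ and $2\dim Y=edw$. Then $w=1$ means that $Y$ is of CM type.

**Theorem B.** *Let $G$ be nonabelian simple, with no proper subgroup of index at most $g$, and with $\mu_0\mu_\ell>2g$. Then the center of $D$ has dimension at most $c$. Moreover, either*
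$$\operatorname{End}(X)\otimes\mathbb F_\ell\subseteq\operatorname{End}_G(M),$$
*or $X$ has an isotypic component with $d>1$ and $ew^2\le c$.*

No assumption is made here on $\operatorname{End}_G(M)$.

### The classification

Let $G$ act doubly transitively on a set $\Omega$ of size $n\ge5$. Let $E\subset\mathbb F_2^\Omega$ be the space of even subsets. The *heart* $Q$ is $E$ for odd $n$ and $E/\langle\Omega\rangle$ for even $n$. It has dimension $2g$, where $g=\lfloor (n-1)/2\rfloor$, and carries the symplectic form $\langle x,y\rangle=|x\cap y|\bmod 2$.

A *$G$-variety* is an abelian variety $X$ over a field of characteristic $\neq2$, with an identification $X[2]=Q$ under which the Galois image contains $G$. The Jacobian of $y^2=f(x)$ is a $\operatorname{Gal}(f)$-variety.

By the classification of doubly transitive groups [Ca], $G$ lies in one of three classes.

* **Class I.** One of the following holds.
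  * The socle is $A_n$; or $\mathrm{PSL}_m(q)$ with $m\ge3$ and $n=(q^m-1)/(q-1)$; or $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$, $\mathrm{PSU}_3(q)$ with $q$ even and $n=q+1$, $q^2+1$, $q^3+1$ respectively.
  * The socle is a Mathieu group, or $\mathrm{PSL}_2(11)$ with $n=11$, or $A_7$ with $n=15$.
  * $G=\mathbb F_2^m\rtimes G_0$, and $G_0$ preserves no nonzero alternating form on $\mathbb F_2^m$.
* **Class II.** The socle is $\mathrm{PSL}_2(q)$ with $q$ odd and $n=q+1$; or $\mathrm{PSU}_3(q)$ with $q$ odd; or $\mathrm{Ree}(q)$ with $q\ge27$; or $\mathrm{Sp}_{2m}(2)$ with $m\ge3$; or $HS$; or $Co_3$.
* **Class III.** $G$ is affine of odd degree, or $G\le\mathbb F_2^m\rtimes\mathrm{Sp}_m(2)$ is affine, or $G=\mathrm{Ree}(3)$ with $n=28$.

**Theorem C.**

1. *If $G$ is in class I, every $G$-variety $X$ has $\operatorname{End}(X)=\mathbb Z$, unless $n\le6$ and $X$ is supersingular.*
2. *Let $\operatorname{Gal}(f)$ be in class II. Suppose that $J$ has no supersingular isogeny factor, which is automatic in characteristic 0. Then $\operatorname{End}(J)$ has rank at most 2. If the socle is $\mathrm{PSL}_2(q)$ with $q\not\equiv1\pmod 8$, then $J$ is absolutely simple.*
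3. *If $G$ is not in class I, there is a principally polarized $G$-variety $X$ over a number field, with Galois image exactly $G$ on $X[2]$, such that $\operatorname{End}(X)\ne\mathbb Z$.*

So in characteristic 0, **the heart of a doubly transitive group forces $\operatorname{End}(X)=\mathbb Z$ if and only if the group is in class I.** Reading off the list gives the following.

**Corollary.** *Let $n\ge7$ and $\operatorname{char}K\ne2$. Then $\operatorname{End}(J)=\mathbb Z$ in each of these cases:*

* *$\operatorname{Gal}(f)$ is doubly transitive, and $n$ is odd and not a prime power;*
* *$\operatorname{Gal}(f)$ is doubly transitive and solvable, and $n$ is even;*
* *$\operatorname{Gal}(f)$ is triply transitive, and its socle is not $\mathrm{PSL}_2(q)$ with $q$ odd.*

To my knowledge, part (1) is new for the affine groups, for $A_7$ and $\mathrm{PSL}_4(2)$ in degree 15, for $\mathrm{PSL}_3(4)$, and for the family $\mathrm{PSL}_m(q)$ in positive characteristic. The group $A_7$ violates Zarhin's index hypothesis.

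Part (2) removes the CM alternative of Elkin and Zarhin over every field. It also covers the rest of class II, where the centralizer need not be a field.

Part (3) shows that the list in (1) is complete. Its examples are not claimed to be Jacobians.

Minimal covers of finite groups come from Feit and Tits [FT] and were brought to this subject by Zarhin [Z3]. We use a profinite version. The tensor decompositions below are Clifford theory; compare [FG]. Theorems A and B do not use the classification of finite simple groups.

## 2. A minimal $\ell$-adic cover

Let $T=T_\ell(X)$ and $V=T\otimes\bar{\mathbb Q}_\ell$. Fix a polarization over $K$, with Weil form $\omega$ and Rosati involution $\dagger$. The Galois group acts by similitudes of $\omega$. It acts on $\operatorname{End}(X)$ by conjugation, through a finite group, and commutes with $\dagger$.

Among the closed subgroups of the Galois image in $\mathrm{GL}(T)$ whose reduction is $G$, choose a minimal one, $\Pi$. It exists by compactness and Zorn's lemma. The kernel $\Phi$ of $\Pi\to G$ is a pro-$\ell$ group.

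**Lemma 1.**

(i) *We have $\dim\operatorname{End}_\Pi(V)\le c$. If $\operatorname{End}_G(M)$ is a field, then $\operatorname{End}_\Pi(T\otimes\mathbb Q)$ has no zero divisors.*

(ii) *A subgroup of $G$ of order prime to $\ell$ lifts to $\Pi$, uniquely up to $\Phi$-conjugacy. Its character on $V$ is $\varphi$.*

(iii) *Every maximal open subgroup of $\Pi$ contains $\Phi$. Suppose that a subrepresentation of $V$ is a direct sum of $r>1$ subspaces permuted transitively by $\Pi$. Then its Brauer character is induced from a maximal subgroup of $G$ of index dividing $r$.*

(iv) *The image of $\Phi$ in $\operatorname{Aut}(D)$ is trivial for odd $\ell$, and elementary abelian for $\ell=2$.*

(v) *Let $G$ be nonabelian simple. Then $\Pi$ is topologically perfect, and every nontrivial continuous quotient of $\Pi$ maps onto $G$. Every nontrivial continuous projective representation of $\Pi$ over a finite extension of $\mathbb Q_\ell$ has degree at least $\mu_\ell$. In particular, $\mu_0\ge\mu_\ell$.*

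*Proof.* (i) The ring $\operatorname{End}_\Pi(T)$ is saturated in $\operatorname{End}(T)$, so its reduction embeds in $\operatorname{End}_G(M)$. A pair of zero divisors can be scaled to have nonzero reductions.

(ii) This is the Schur–Zassenhaus theorem and the definition of a Brauer character.

(iii) A maximal open subgroup not containing $\Phi$ would map onto $G$, contrary to minimality. The given subrepresentation is induced from the stabilizer of one subspace, hence from a maximal open subgroup containing that stabilizer. Reduce a stable lattice and semisimplify. Then $\Phi$ acts trivially, and the Brauer–Nesbitt theorem gives the claim.

(iv) The ring $\operatorname{End}(X)/\ell$ embeds in $\operatorname{End}(M)$, so $\Phi$ acts trivially on it. By Minkowski's lemma, a matrix of finite order congruent to 1 modulo $\ell$ is trivial for odd $\ell$, and has square 1 for $\ell=2$.

(v) A proper closed normal subgroup of $\Pi$ has proper image in $G$, so it lies in $\Phi$. This proves the first two claims.

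Given a nontrivial projective representation, take the preimage of its image in the special linear group. This compact group stabilizes a lattice over a finite extension of $\mathbb Q_\ell$. The part lying over $\Phi$ is the product of a group of scalars and a normal pro-$\ell$ subgroup. It therefore acts by scalars on each composition factor of the reduction over $\bar{\mathbb F}_\ell$. These factors are thus irreducible projective representations of $G$. They cannot all have degree 1, because the image is not prosolvable. ∎

Let $Z$ be the center of $D$, and let $Z^+$ be its $\dagger$-fixed part. The eigenspaces of $Z^+$ in $V$ are mutually orthogonal for $\omega$. Hence they have even dimension, and there are at most $g$ of them.

## 3. Proof of Theorem A

**(1)** The group $\Pi$ permutes the $r$ primitive central idempotents of $D$. An orbit sum is an idempotent commuting with $\Pi$, so the action is transitive by Lemma 1(i). The isotypic components of $X$ therefore have equal dimension, and $r\mid g$. Lemma 1(iii) forces $r=1$.

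**(2)** Now $\operatorname{End}_\Pi(V)$ consists of scalars. So $\Pi$ is transitive on the summands of any direct decomposition of $V$ that it preserves. The number of eigenspaces of $Z^+$ thus divides $g$, and Lemma 1(iii) gives $Z^+=\mathbb Q$. If $Z$ were quadratic, its two eigenspaces would give an inducing subgroup of index 2. Hence $Z=\mathbb Q$.

Write $D\otimes\bar{\mathbb Q}_\ell=\operatorname{End}(U)$ and $V=U\otimes W$, with $\dim U=d$ and $\dim W=w$. The finite image of $\Pi$ in $\mathrm{PGL}(U)$ fixes only scalars in $\operatorname{End}(U)$, so it is irreducible. By Schur's theorem $d$ divides its order. The prime factors of that order divide $\ell|G|$.

Lift a special subgroup $A$, of order $k>1$, to $\Pi$. A generator acts on $D$ as conjugation by some $u_0\in D^\times$. Since it commutes with $\dagger$, we have $u_0^\dagger u_0=\lambda\in\mathbb Q^\times$. Also $u_0^k\in\mathbb Q^\times$, so $u_0^{2k}=\lambda^k$. Thus $u=u_0^2/\lambda$ satisfies $u^k=1$. As $k$ is odd, $u$ induces the action of a generator $a$ of $A$.

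We can now write $a=u\otimes v$ with $v^k=1$. So $\varphi|_A=\chi\psi$ for characters $\chi,\psi$ of degrees $d,w$. The values $\chi(a^j)=\operatorname{Trd}(u^j)$ are rational integers. Away from the identity they divide $-1$, so they are $\pm1$.

For an odd prime $t$ we have $\chi(b^t)\equiv\chi(b)\pmod t$. Hence $\chi(b^t)=\chi(b)$ whenever $b^t\neq1$. Every element of $A$ is an odd power of $a$, so $\chi$ has a constant value $\epsilon=\pm1$ on $A\setminus\{1\}$, and $\psi=-\epsilon$ there. Inner products with the trivial character give $d\equiv\epsilon$ and $w\equiv-\epsilon\pmod k$. If $d,w>1$, then $2g=dw\ge k^2-1$.

**(3)** Here $D\otimes\bar{\mathbb Q}_2=\operatorname{End}(V)$, so the scalars have finite index in $\Pi$. By Schur's theorem on groups whose center has finite index, $\Delta=[\Pi,\Pi]$ is finite. It preserves $\omega$ and maps onto $[G,G]$.

By Minkowski's lemma, $N=\Delta\cap\Phi$ is elementary abelian. Its eigenspaces are mutually orthogonal, so they have even dimension. They are permuted transitively by $\Pi$, so their number divides $g$. Lemma 1(iii) gives $N\subseteq\{\pm1\}$.

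Scale $\omega$ to be integral on $T$ and nonzero modulo 2. Since $c=1$, its reduction is $\langle\,,\rangle$. Let $s\in\Delta$ lift an odd involution $\sigma$, so that $s^2=\pm1$. If $s^2=1$, then
$$\omega(x,sx)=\omega(sx,x)=-\omega(x,sx)$$
for all $x$. This contradicts oddness, so $s^2=-1$. Thus $T$ is free over $\mathbb Z_2[s]\cong\mathbb Z_2[i]$, and $\dim M^\sigma=g$.

If all involutions of $[G,G]$ are odd, then $\Delta$ has no involution outside $N$. Its Sylow 2-subgroups are then cyclic or generalized quaternion, and those of $\Delta/N$ are cyclic or dihedral. ∎

## 4. Proof of Theorem B

**Step 1: $\Pi$ centralizes $Z$.** By Lemma 1(iii), $\Pi$ has no proper open subgroup of index at most $g$. So it fixes each eigenspace of $Z^+$ and centralizes $Z^+$. It then acts on $Z$ through a 2-group, hence trivially by Lemma 1(v). Lemma 1(i) gives $\dim Z\le c$.

**Step 2: tensor factors.** Each eigenspace of $Z$ has the form $U\otimes W$, where $\operatorname{End}(U)$ is a simple factor of $D\otimes\bar{\mathbb Q}_\ell$. The group $\Pi$ acts projectively on $U$ and on $W$, with finite image on $U$. We claim that these two actions cannot both be nontrivial.

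Suppose they are. Then $\dim W\ge\mu_\ell\ge2$, so $\dim U\le g$ and $\dim U<\mu_0$. Since $\Pi$ is perfect, $U$ has an irreducible summand $U'$ of dimension greater than 1. Let $\Gamma$ and $N$ be the images of $\Pi$ and $\Phi$ in $\mathrm{PGL}(U')$, so that $\Gamma/N=G$. Since $\dim U'<\mu_0$, we have $N\ne1$. By Lemma 1(iv), $\ell=2$ and $N\cong\mathbb F_2^k$.

Commutators of lifts to $\mathrm{GL}(U')$ define an invariant alternating pairing $N\times N\to\{\pm1\}$. If its radical were nontrivial, the lifts of the radical would have between 2 and $g$ common eigenspaces in $U'$, permuted transitively by $\Pi$. This is impossible, so the pairing is nondegenerate. A lift of any nonidentity element of $N$ is therefore conjugate to its negative, and has trace 0.

Choose $\sigma_1,\dots,\sigma_k\in\Phi$ lifting a basis of $N$. Each $\sigma_i$ is congruent to 1 modulo 2, so
$$\frac{1+\sigma_1}{2}\cdots\frac{1+\sigma_k}{2}\in\operatorname{End}(T).$$
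The trace of this operator on the stable subspace $U'\otimes W$ is therefore 2-adically integral. Expanding the product shows that the trace equals $2^{-k}\dim(U'\otimes W)$. Hence $2^k\le2g$.

The group $G$ acts nontrivially on $N$. Otherwise, commutation with a lift of an element of $N$ would be a homomorphism from the perfect group $\Gamma$ to the scalars, and the pairing would vanish. So $G$ embeds in $\mathrm{Sp}_k(2)$, and $k\ge4$. It then acts faithfully on the quadratic forms of minus type that polarize to the pairing. There are $2^{k-1}-2^{k/2-1}<g$ such forms. This contradicts the index hypothesis and proves the claim.

**Step 3: conclusion.** If $\Pi$ centralizes $D$, the first alternative holds. Otherwise it acts nontrivially on $\operatorname{End}^0(Y)$ for some isotypic component $Y$, which has $d>1$. On each of the $e$ corresponding spaces $U\otimes W$, the projective action on $U$ is nontrivial. By Step 2, each of the $e$ algebras $\operatorname{End}(W)$ commutes with $\Pi$. Lemma 1(i) gives $ew^2\le c$. ∎

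## 5. The centralizer of the heart

From now on $\ell=2$ and $M=Q$. For an element $a$ of odd order, $\varphi(a)$ is its number of fixed points, minus 1 if $n$ is odd and minus 2 if $n$ is even.

For odd $n$ we have $c=1$, because $\mathbb F_2^\Omega=\mathbb F_2\oplus Q$ has a 2-dimensional centralizer.

Let $n$ be even. Identify $\varepsilon\in\operatorname{End}_G(Q)$ with the invariant form $B(x,y)=\langle x,\varepsilon y\rangle$. Below, $\xi,\eta,\zeta$ are distinct points. Every invariant bilinear form $B$ on $E$ descends to $Q$. Indeed, $B(\Omega,\xi+\eta)$ is constant by double transitivity, hence zero by additivity, and the same holds on the other side.

The value $\kappa=B(\xi+\eta,\xi+\eta)$ is also constant. Polarizing on the vectors $\xi+\eta$ and $\xi+\zeta$ gives $B+B^t=\kappa\langle\,,\rangle$. Writing $\dagger$ for the adjoint, we obtain:

$$\text{either }\kappa=0\text{ and }B\text{ is alternating, or }\kappa=1\text{ and }\varepsilon+\varepsilon^\dagger=1.\tag{$*$}$$

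If an involution fixes $\xi$ and swaps $\eta$ and $\zeta$, then $B(\xi+\eta,\xi+\zeta)=B(\xi+\zeta,\xi+\eta)$. So $\kappa=0$ whenever the point stabilizer has even order.

A *two-graph* is a set of triples such that every 4-set contains an even number of them. Alternating forms on $E$ correspond bijectively to two-graphs: take the triples with $B(\xi+\eta,\xi+\zeta)=1$. The forms $0$ and $\langle\,,\rangle$ give the two trivial two-graphs.

**Lemma 2.** *Let $n$ be even. Then $c=1$ for the following doubly transitive groups:*

(a) *$\mathrm{PSL}_m(q)$ with $m\ge3$, and $\mathbb F_q^a\rtimes\mathrm{SL}_a(q)$ with $a\ge3$;*

(b) *$\mathbb F_2^m\rtimes G_0$ with $m\ge3$, where $G_0$ has a nontrivial normal subgroup of odd order.*

*Proof.* (a) Here $\kappa=0$, and the group is transitive on noncollinear triples. After adding $\langle\,,\rangle$ if necessary, the two-graph contains no such triple. Adjoining a point off the line then shows that it contains no collinear triple either.

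(b) Write $[u]$ for the basis vector indexed by $u\in\Omega=\mathbb F_2^m$, and put
$$\theta(u,v)=B([0]+[u],\,[u]+[u+v]).$$
By bilinearity and translation invariance, $\theta$ is a 2-cocycle, and it determines $B$. The squaring map of the associated central extension is a quadratic form on $\mathbb F_2^m$. It equals $\kappa$ on every nonzero vector. A quadratic form in at least three variables over $\mathbb F_2$ has a nontrivial zero, so $\kappa=0$.

The extension is thus elementary abelian, and $\theta(u,v)=h(u)+h(v)+h(u+v)$ for some function $h$ with $h(0)=0$. This $h$ is unique up to a linear form. The normal subgroup of odd order fixes no nonzero linear form, so $H^1(G_0,\Omega^*)=0$. We may therefore take $h$ to be $G_0$-invariant, hence constant on nonzero vectors. This leaves two choices for $B$. ∎

**Lemma 3.** *We have $c=2$ for the socle $S$ of each group in class II, and for $\mathbb F_2^m\rtimes\mathrm{Sp}_m(2)$ with $m\ge4$. For $\mathrm{PSL}_2(q)$ with $q\equiv3\pmod4$, some invariant form has $\kappa=1$.*

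*Proof. Lower bound.* Let $S=\mathrm{PSL}_2(q)$ with $q\equiv3\pmod4$, and choose a vector $v_\xi$ for each point $\xi$. Put $B_0(\xi,\eta)=1$ if $\det(v_\xi,v_\eta)$ is a nonsquare, and $B_0(\xi,\eta)=0$ otherwise. Rescaling the vectors adds a form $h(\xi)+h(\eta)$, which vanishes on $E$. So $B_0|_E$ is invariant, and it has $\kappa=1$.

Every other socle in class II preserves a nontrivial two-graph [Ta]. For the affine group, pull back the symplectic form along the sum map $E\to\mathbb F_2^m$. The result has rank $m<2g$.

*Upper bound.* Let $S$ be $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$ or $\mathrm{Ree}(q)$. Its universal central extension $\tilde S$ has $H^2(\tilde S,\mathbb F_2)=0$. The sequence $0\to E\to\mathbb F_2^\Omega\to\mathbb F_2\to0$, its dual and Shapiro's lemma give
$$c\le\dim(E^*)^{S_\xi}+\dim H^1(\tilde S,E^*)\le1+\dim\operatorname{Hom}(\tilde S_\xi,\mathbb F_2).$$
Here we used that $E^*$ is the permutation module of $S_\xi$ on $\Omega\setminus\{\xi\}$. The group $\tilde S_\xi$ has cyclic Sylow 2-subgroups, so $c\le2$.

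In the remaining cases $\kappa=0$. For $\mathrm{Sp}_{2m}(2)$, $Co_3$ and the affine group, the point stabilizer has rank 3 on the other points. So there are at most two orbits on triples, and $c\le2$.

For $HS$, the point stabilizer has subdegrees $1,12,72,90$ on the other 175 points, giving three orbits on triples. If a nonempty two-graph has $k$ triples through each pair, the parity condition applied around one triple gives $3(k-1)\ge n-3$. So the orbit with $k=12$ is not a two-graph, and again $c\le2$. ∎

## 6. Proof of Theorem C(1)

We may replace $G$ by a doubly transitive subgroup. For even $n$ we may also replace it by a point stabilizer that is doubly transitive on the other $n-1$ points, since the two hearts agree.

An involution $\sigma$ fixing $\xi$ and moving $\eta$ is odd, as $x=\xi+\eta$ shows. If $\sigma$ has at least three fixed points, then $\sigma-1$ has rank at most $(n-3)/2<g$ on $Q$. So Theorem A(3) excludes $d=2g$ under either of these conditions:

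* **(S1)** Some involution of $[G,G]$ fixes at least three points.
* **(S2)** The degree $n$ is odd, and the Sylow 2-subgroups of $[G,G]$ are neither cyclic nor dihedral.

In each case we check the hypotheses of Theorem A(2), show that $d\in\{1,2g\}$, and verify (S1) or (S2).

### Almost simple groups

Passing to subgroups and point stabilizers gives these reductions:

* from $A_n$ with $n$ even to $A_{n-1}$;
* from $M_{11}$ and $M_{12}$ to $\mathrm{PSL}_2(11)$;
* from $M_{22}$ to $\mathrm{PSL}_3(4)$, and from $M_{24}$ to $M_{23}$;
* from $\mathrm{PSL}_4(2)$ to $A_7$.

All the remaining simple groups have $c=1$ by §5. Except for $A_7$ in degree 15, none has a proper subgroup of index less than $n$. See [KL, Table 5.2.A], [Su] and [At].

**$A_7$ in degree 15.** Here $g=7$, and a subgroup of index 7 is $A_6$. The only Brauer character of $A_6$ of degree 2 in characteristic 2 is twice the trivial one. The character it induces is nonnegative. But elements of order 5 fix no point, so $\varphi=-1$ on them. Thus $A_6$ is not inducing. A subgroup of order 5 is special, and $5^2>15$. An involution of $\mathrm{GL}_4(2)$ fixes at least three nonzero vectors, so (S1) holds.

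**$A_n$ with $n$ odd, $\mathrm{PSL}_2(11)$ and $M_{23}$.** An $n$-cycle generates a special subgroup. There are involutions with $n-4$, $3$ and $7$ fixed points respectively. So (S1) holds except for $A_5$, which accounts for the exception $n\le6$.

**$\mathrm{PSL}_m(q)$ with $n$ odd.** The Singer subgroup is special, of order $n/\gcd(m,q-1)$. Its order exceeds $\sqrt n$: for $m\ge3$ we have $n>(q-1)^2$, and for $m=2$ the gcd is 1. If $m\ge3$, some involution fixes a line pointwise, giving (S1). If $m=2$ and $q\ge8$, then (S2) holds.

**$\mathrm{PSL}_m(q)$ with $q$ odd and $m\ge4$ even.** Condition (S1) holds as before. Put $k=(q^{m-1}-1)/(q-1)$. This number is odd, and $2g+1=qk$.

The norm-one subgroup of $\mathbb F_{q^{m-1}}^\times$ has order $k$ and acts on $\mathbb F_q\oplus\mathbb F_{q^{m-1}}$. Let $A$ be its largest subgroup of order prime to $q-1$. Each nonidentity element of $A$ fixes exactly one point, so $A$ is special. A prime dividing $q-1$ divides $k$ and $m-1$ to the same power, so $|A|\ge k/(m-1)$.

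Hence $|A|^2>qk$ whenever $k>q(m-1)^2$. This holds for $m\ge6$, since $k>q\cdot3^{m-3}$. It also holds for $m=4$ and $q\ge9$. For $m=4$ and $q=3,5$ we have $|A|=k>q$, which suffices. For $(m,q)=(4,7)$ we have $|A|=19$ and $dw=2\cdot199$. Neither $d$ nor $w$ can be 2, so again $d\in\{1,2g\}$.

**$\mathrm{Sz}(q)$ and $\mathrm{PSU}_3(q)$ with $q$ even.** Here $2g=2^k$ with $k\ge6$. By Zsigmondy's theorem there is a prime $t$ modulo which 2 has order $2k$. It divides $n$ but not the order of a point stabilizer, so a subgroup of order $t$ is special. The only divisors of $2^k$ congruent to $\pm1$ modulo $t$ are $1$ and $2^k$. The Sylow 2-subgroups have exponent 4 and order at least 64, so (S2) holds.

### Affine groups

Let $G=\mathbb F_2^m\rtimes G_0$ with $m\ge3$. Then $g=2^{m-1}-1$ is prime to $2(2^m-1)$. By Hering's theorem [Li, Appendix 1], one of the following holds:

* $G_0\le\Gamma\mathrm L_1(2^m)$;
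* $G_0\le\Gamma\mathrm L_a(q)$ with $q^a=2^m$, and $G_0$ has a normal subgroup $S_0$ equal to $\mathrm{SL}_a(q)$ with $a\ge3$, to $\mathrm{Sp}_a(q)'$, or to $G_2(q)'$ with $a=6$;
* $G_0=A_7$ and $m=4$.

The last case reduces to $A_7$ in degree 15.

**The first case.** Replace $G_0$ by a Hall subgroup for the primes dividing $2^m-1$. It is still transitive on nonzero vectors, and it has odd order. Lemma 2(b) gives $c=1$. In particular, it preserves no nonzero alternating form, so all these groups lie in class I.

Now $|G|$ is prime to $g$, and $G$ has no subgroup of index 2. Theorem A(2) gives $d\le2$. The subgroup $G_0\cap\mathbb F_{2^m}^\times$ is special. Its order is 7 for $m=3$, and at least $(2^m-1)/m>3$ otherwise. Hence $d=1$.

**The second case.** If $S_0=\mathrm{SL}_a(q)$ with $a\geq 3$, replace $G_0$ by $S_0$ and put $\lambda=1$.

Otherwise $S_0$ preserves a symplectic $\mathbb F_q$-form $b$, unique up to scalars, and $G_0$ acts semilinearly on the line $\mathbb F_qb$. Suppose that $G_0\cap\mathrm{GL}_a(q)$ fixes $b$. By Hilbert's Theorem 90, $G_0$ then fixes a nonzero multiple of $b$. Its trace to $\mathbb F_2$ is an invariant alternating form, contrary to the definition of class I.

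So some linear $x\in G_0$ has multiplier $\lambda^2\ne1$, and $q\ge4$. The element $\lambda^{-1}x\in\mathrm{Sp}_a(q)$ normalizes $S_0$, so it lies in $S_0$. For $G_2(q)$ this uses its maximality in $\mathrm{Sp}_6(q)$ [BHR]. Thus $\lambda\in G_0$, and we replace $G_0$ by $S_0\times\langle\lambda\rangle$.

In both situations $c=1$ by Lemma 2, and $G$ has no subgroup of index 2. Let $H\le G$ have index dividing $g$. By coprimality, $H$ contains the translations and $\lambda$, and $H\cap G_0$ is transitive on nonzero vectors. Also $H\cap S_0$ contains a Sylow 2-subgroup of $S_0$. By a lemma of Tits [Se, (1.6)], a proper subgroup with this property lies in a proper parabolic subgroup. It would then stabilize a nonzero proper $\mathbb F_q$-subspace, contradicting transitivity. So $H=G$, and Theorem A(2) applies.

The groups $\mathrm{SL}_a(q)$ and $\mathrm{Sp}_a(q)$ contain subgroups of $\mathbb F_{q^a}^\times$ of orders $(q^a-1)/(q-1)$ and $q^{a/2}+1$ respectively. These are special, and their orders exceed $\sqrt n$.

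The group $G_2(q)$ has special subgroups of the coprime orders $q^2+q+1$ and $q^2-q+1$, inside $\mathrm{SL}_3(q)$ and $\mathrm{SU}_3(q)$. Hence $\min(d,w)$ is congruent to $\pm1$ or $\pm q^3$ modulo $q^4+q^2+1$. This modulus exceeds $2q^3$, and $\min(d,w)<q^3$. So $\min(d,w)=1$.

Finally, an involution of $S_0$ fixes at least $2^{m/2}>2$ vectors, so (S1) holds. ∎

## 7. Proof of Theorem C(2)

Take $G$ to be the socle $S$, so that $c=2$ by Lemma 3. We use the following data from [KL, §§5.2–5.4], [Kl], [At] and [Ja].

| $S$ | $g$ | least index of a proper subgroup | lower bound for $\mu_2$ |
|---|---|---|---|
| $\mathrm{PSL}_2(q)$, $q\ge7$ | $(q-1)/2$ | at least $q$ (6 if $q=9$) | $(q-1)/2$ (3 if $q=9$) |
| $\mathrm{PSU}_3(q)$ | $(q^3-1)/2$ | $q^3+1$ (50 if $q=5$) | $q(q-1)$ |
| $\mathrm{Ree}(q)$ | $(q^3-1)/2$ | $q^3+1$ | $q(q-1)$ |
| $\mathrm{Sp}_{2m}(2)$ | $2^{m-2}(2^m\pm1)-1$ | $2^{m-1}(2^m-1)$ | $2m$ |
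| $HS$ | 87 | 100 | 20 |
| $Co_3$ | 137 | 276 | 22 |

For $\mathrm{Sp}_{2m}(2)$ we have $\mu_0\ge(2^m-1)(2^m-2)/6$ by [TZ], so $\mu_0\mu_2>2g$. In every other row $\mu_2^2>2g$. Theorem B therefore applies except to $\mathrm{PSL}_2(5)$ and $\mathrm{PSU}_3(5)$. We check Steps 1 and 2 of its proof for these two groups.

For $\mathrm{PSL}_2(5)$, Step 1 is unchanged. Step 2 can fail only if $\dim U=\dim W=2$. Then $D$ is a quaternion algebra over $\mathbb Q$, and by Lemma 1(v) it has an automorphism of order 5. This is impossible on the 3-dimensional rational space of pure quaternions.

For $\mathrm{PSU}_3(5)$, Step 2 follows from $\mu_2^2>2g$ and Lemma 1(v). Suppose that Step 1 fails. Then a summand of $V$ has Brauer character induced from a maximal subgroup of index at most 62. That subgroup is $A_7$, of index 50 [At]. The inducing character has degree at most 2, so it is a multiple of the trivial one. A Sylow 5-subgroup then fixes a nonzero vector of $V$. But its character on $V$ is the regular character minus the trivial one, a contradiction.

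So the conclusion of Theorem B holds for every $S$. We now exclude its second alternative.

### Excluding a CM component

In that alternative $w=1$ and $e\le2$. Let $F$ be the center of the endomorphism algebra of the component. If $F$ is totally real, the component is supersingular [Z1, Theorem 4.2(ii)], contrary to hypothesis. So $F$ is imaginary quadratic. Since $\dim Z\le2$, the component is all of $J$, and $\dim_FD=g^2$.

Let $\mathcal G$ be the preimage of $\Pi$ in $\operatorname{Aut}(\bar K/K)$. It fixes $F$, so each $\sigma\in\mathcal G$ acts on $D$ as conjugation by some $u_\sigma\in D^\times$. For a prime $t\ne\operatorname{char}K$, the commutant of $D$ on $T_t(J)\otimes\mathbb Q$ is $F\otimes\mathbb Q_t$. Hence $[\sigma,\tau]$ acts there as $[u_\sigma,u_\tau]$.

Let $\Delta\subset D^\times$ be generated by these commutators. It preserves every $T_t(J)$ and the Weil form of the principal polarization, so $\delta^\dagger=\delta^{-1}$ for $\delta\in\Delta$. At $t=2$ we have $\Delta=[\Pi,\Pi]$. The kernel of $\Pi\to\operatorname{Aut}(D)$ is central of finite index, so $\Delta$ is finite. By minimality, $\Delta=\Pi$.

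On elements of odd order we therefore have $\varphi=\chi+\bar\chi$, where $\chi$ is the reduced trace, with values in $\mathcal O_F$. If such an element $a\in S$ is conjugate to its inverse, so is its lift, by Lemma 1(ii). Then $\chi(a)\in\mathbb Z$, and $a$ has an even number of fixed points. The following elements contradict this.

* In $\mathrm{PSL}_2(q)$ with $q\equiv1\pmod4$, in $\mathrm{PSU}_3(q)$ and in $\mathrm{Ree}(q)$, take a nontrivial central element of a maximal unipotent subgroup. It is inverted by an element of the torus and fixes one point.
* In $\mathrm{Sp}_{2m}(2)$, take an element of order $2^m\mp1$ in the dihedral group $\mathrm O_2^\pm(2^m)\le\mathrm O^\pm_{2m}(2)$. It fixes no nonzero vector, so it fixes exactly one of the quadratic forms that make up $\Omega$.
* In $HS$ and $Co_3$, the elements of order 7 form a single class. They fix 1 and 3 points respectively [At].

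There remains $S=\mathrm{PSL}_2(q)$, where $q\equiv3\pmod4$ is a power of a prime $p_0$. The point stabilizer is $P\rtimes H$, with $|P|=q$ and $|H|=g\ge3$. It is nonabelian of odd order, and we lift it to $\Delta$.

We have $\varphi=0$ on $H\setminus\{1\}$. So the trivial character occurs twice in $\varphi|_H$ and once in $\chi|_H$. The averaging idempotent of $H$ thus has reduced trace 1. Hence $D\cong M_g(F)$, and $J$ is isogenous to the $g$-th power of an elliptic curve with endomorphism algebra $F$.

For $1\ne a\in P$ we have $\chi(a)+\bar\chi(a)=-1$. So the algebraic integer $\chi(a)\in\mathbb Q(\zeta_{p_0})$ is irrational, and $p_0$ ramifies in $F$.

Suppose that $p=\operatorname{char}K>0$. Then the elliptic curve is ordinary and $p$ splits in $F$, so $p\ne p_0$. The module $\varprojlim J[p^r](\bar K)$ has rank $g$, so the commutant of $M_g(F)$ on its rational span consists of scalars. The commutator argument above shows that $\Delta$ preserves this module. Over $\bar K$, the group $J[p^\infty]$ is the product of its étale part and the Cartier dual of that part. On the dual, $\delta$ acts as the transpose of $\delta^\dagger=\delta^{-1}$. So $\Delta$ is integral at $p$ as well.

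In every characteristic, then, $\Delta$ consists of automorphisms of the principally polarized Jacobian. By Torelli's theorem it acts faithfully on the hyperelliptic curve. Its subgroup $P\rtimes H$, having odd order, embeds in $\mathrm{PGL}_2(\bar K)$. Since $\operatorname{char}K\ne p_0$, the abelian group $P$ has exactly two fixed points on $\mathbb P^1$. The group $H$ has odd order, so it fixes both. Thus $P\rtimes H$ is abelian, a contradiction.

### Conclusion

We have proved that $\operatorname{End}(J)/2\subseteq\operatorname{End}_S(Q)$, so the rank is at most 2.

Let $S=\mathrm{PSL}_2(q)$ and suppose that the rank is 2. If $q\equiv3\pmod4$, then Lemma 3 and $(*)$ show that the Rosati involution is nontrivial. By positivity, $D$ is an imaginary quadratic field. If $q\equiv5\pmod8$, then $\operatorname{End}_S(Q)=\mathbb F_4$ by [Mo], so $\operatorname{End}(J)$ has no zero divisors. In both cases $J$ is absolutely simple. ∎

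## 8. Proof of Theorem C(3)

An example for a group gives an example for each of its subgroups, by extending the base field.

### Affine groups of odd degree

It suffices to treat $G=\mathrm{AGL}_k(p)$. For $k=1$, take the Jacobian of $y^2=x^p-2$ over $\mathbb Q$.

For $k\ge2$, decompose $Q$ under the translations. It is the direct sum, over the parallel classes of hyperplanes, of the hearts of these $p$-element classes. So $Q$ is induced from the heart of one class, viewed as a module for its stabilizer $H<G$.

Choose a $G$-extension $L/K$ of number fields. Choose a polynomial $h$ of degree $p$ over $L^H$ whose roots are permuted by $H$ in the same way as that class. The Weil restriction to $K$ of the Jacobian of $y^2=h(x)$ is principally polarized, has 2-torsion $Q$, and is not absolutely simple.

### A realization lemma

Let $\Lambda$ be a lattice with a unimodular alternating form $\omega$. Let $\mathcal D$ be a connected complex submanifold of the Siegel space of complex structures on $\Lambda_{\mathbb R}$ polarized by $\omega$. Let $\Sigma\le\mathrm{GSp}(\Lambda)$ satisfy $\gamma\mathcal D\gamma^{-1}=\nu(\gamma)\mathcal D$ for all $\gamma\in\Sigma$, where $\nu(\gamma)=\pm1$ is the multiplier.

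**Lemma 4.** *Suppose that every abelian variety parametrized by $\mathcal D$ has endomorphism ring larger than $\mathbb Z$. Then every subgroup $G$ of $\Sigma\bmod2$ is the mod 2 Galois image of a principally polarized abelian variety $X$ over a number field with $\operatorname{End}(X)\ne\mathbb Z$.*

*Proof.* Let $\mathcal A$ be the fine moduli scheme over $\mathbb Q$ of principally polarized abelian varieties with a similitude $\Lambda/4\cong X[4]$. The group $\mathrm{GSp}(\Lambda/4)$ acts on $\mathcal A$ and on its universal family. Let $\mathcal Z$ be the Zariski closure, over $\mathbb Q$, of the image of $\mathcal D$.

Each proper closed subset of $\mathcal Z$ has nowhere dense preimage in $\mathcal D$, and there are countably many such subsets. By Baire's theorem, $\mathcal Z$ is irreducible and some point of $\mathcal D$ lies over its generic point. So the generic abelian variety has extra endomorphisms.

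Complex conjugation replaces a complex structure by its negative. Each element of $\Sigma$ therefore sends the image of $\mathcal D$ to itself or to its complex conjugate. Hence $\Sigma$ stabilizes $\mathcal Z$.

Let $\Gamma$ be the preimage of $G$ in $\Sigma\bmod4$. Adjoin to $\mathbb Q(\mathcal Z)$ indeterminates permuted regularly by $\Gamma$. This gives a field $L$ on which $\Gamma$ acts faithfully. The generic polarized abelian variety descends to $L^\Gamma$, with Galois image $\Gamma$ on its 4-torsion.

By Hilbert irreducibility we can specialize to a number field without changing this image. Specialization is injective on endomorphisms. ∎

### The remaining groups

We have $\mathrm{Ree}(3)\le\mathrm{Sp}_6(2)$ in degree 28. By Lemma 3, every remaining group therefore normalizes a 2-dimensional algebra $R=\mathbb F_2[\varepsilon]\subset\operatorname{End}(Q)$ satisfying $(*)$. We construct data for Lemma 4, with $\Lambda/2=Q$, such that $\Sigma\bmod2$ contains the normalizer of $R$ in $\mathrm{Sp}(Q)$. We use strong approximation for symplectic groups and indefinite special unitary groups [PR, Theorem 7.12].

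**Case 1: $R=\mathbb F_2\times\mathbb F_2$ and $\kappa=0$.** Then $Q=Q_1\perp Q_2$. Lift this to $\Lambda=\Lambda_1\perp\Lambda_2$, and let $\mathcal D$ be the product of the two Siegel spaces. Let $\Sigma$ be generated by $\mathrm{Sp}(\Lambda_1)\times\mathrm{Sp}(\Lambda_2)$ and, if the ranks agree, a swap of the factors.

**Case 2: the other semisimple cases.** Let $\mathcal O$ be the quadratic ring of discriminant
$$\mathfrak d=5,\ -3,\ -7\qquad\text{for}\qquad(R,\kappa)=(\mathbb F_4,0),\ (\mathbb F_4,1),\ (\mathbb F_2\times\mathbb F_2,1)$$
respectively. Then $\mathcal O/2=R$. The form on $Q$ is the trace of a nondegenerate $R$-valued form $\bar h$, alternating if $\kappa=0$ and hermitian if $\kappa=1$. Such a form is determined up to isomorphism by its rank $g$.

Take $\Lambda=\mathcal O^g$. Let $h$ be the standard alternating form if $\kappa=0$, and the hermitian form $\operatorname{diag}(-1,1,\dots,1)$ if $\kappa=1$. The form $\omega=\operatorname{Tr}(h/\sqrt{\mathfrak d})$ is unimodular and alternating, and it reduces to the form on $Q$.

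Let $\mathcal D$ consist of the $\mathcal O$-linear complex structures polarized by $\omega$. It is a product of two Siegel spaces or a complex ball. Let $\Sigma$ be the normalizer of $\mathcal O$ in $\mathrm{GSp}(\Lambda)$.

By smoothness at 2 and strong approximation, every isometry of $\bar h$ of determinant 1 lifts to $\Sigma$. Other determinants occur only for $\mathfrak d=-3$, where $\operatorname{diag}(\zeta_3,1,\dots,1)$ supplies them. Coordinatewise conjugation also lies in $\Sigma$, and it induces the nontrivial automorphism of $R$. So the whole normalizer lifts.

**Case 3: $R$ is not semisimple.** We may assume that $\varepsilon^2=0$. Then $\varepsilon^\dagger=\varepsilon$, so $\kappa=0$, and the normalizer of $R$ centralizes $\varepsilon$. It preserves the totally isotropic space $\bar Y=\varepsilon Q$ and the symplectic form $b(\varepsilon x,\varepsilon y)=\langle x,\varepsilon y\rangle$ on it. Write $\dim\bar Y=2k\le g$.

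Let $\Lambda$ have symplectic basis $e_i,f_i$. Let $Y$ be the primitive sublattice with basis
$$y_{2i-1}=e_{2i-1},\qquad y_{2i}=e_{2i}+2f_{2i-1}\qquad(1\le i\le k).$$
Then $\omega/2$ is unimodular on $Y$. By Witt's theorem we can identify $\Lambda/2$ with $Q$ so that $(Y,\omega/2)$ reduces to $(\bar Y,b)$.

Let $\Sigma$ be the stabilizer of $Y$ in $\mathrm{Sp}(\Lambda)$. Let $\mathcal D$ consist of the polarized complex structures preserving $Y_{\mathbb R}$. It is a product of two Siegel spaces, and it parametrizes nonsimple abelian varieties.

Let $\gamma\in\mathrm{Sp}(Q)$ preserve $(\bar Y,b)$. Lift it to $\tilde\gamma\in\mathrm{Sp}(\Lambda\otimes\mathbb Z_2)$, and lift $\gamma|_{\bar Y}$ to $\gamma_Y\in\mathrm{Sp}(Y\otimes\mathbb Z_2)$. The families $y'_j=\tilde\gamma y_j$ and $y''_j=\gamma_Yy_j$ have the same Gram matrix. Modulo 2 they are equal and linearly independent.

Suppose that $y''_j=y'_j+2^rz_j$ with $r\ge1$. Equality of the Gram matrices shows that $\langle z_i,y'_j\rangle$ is symmetric in $i,j$ modulo 2. So there is $s\in\operatorname{End}(Q)$ with $sy'_i=z_i$ such that $\langle s\,\cdot,\cdot\rangle$ is symmetric. This $s$ lies in the Lie algebra of $\mathrm{Sp}(Q)$. By smoothness, some element of $\mathrm{Sp}(\Lambda\otimes\mathbb Z_2)$ is congruent to $1+2^rs$ modulo $2^{r+1}$. Applying it makes the two families agree modulo $2^{r+1}$.

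In the limit we obtain a symplectic lift of $\gamma$ that stabilizes $Y\otimes\mathbb Z_2$. Strong approximation for $\mathrm{Sp}(Y_{\mathbb Q})\times\mathrm{Sp}(Y_{\mathbb Q}^\perp)$ then gives a lift in $\Sigma$.

Lemma 4 applies in all three cases, which completes the proof of Theorem C. ∎
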